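\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{maintheorem}[subsection]{Main Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\K}{\mathbb K}
\newcommand{\BVc}{\mathcal{BV}^{\mathfrak c}}
\newcommand{\BVH}{\mathcal{BVH}graphs}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\sT}{\mathsf T}
\newcommand{\sP}{\mathsf P}
\newcommand{\sJ}{\mathsf J}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fc}{\mathfrak c}
\newcommand{\lie}{\mathfrak{lie}}
\newcommand{\sder}{\mathfrak{sder}}
\newcommand{\om}{\omega}
\newcommand{\p}{\partial}
\newcommand{\bu}{\bullet}
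\newcommand{\lon}{\longrightarrow}

\begin{document}

\title[The hypergraph model for the cyclic BV operad]
{The hypergraph model for the cyclic BV operad:\\
a counterexample, a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Merkulov introduced a cyclic operad of hypergraph forests and stated that the
natural morphism to it from the cyclic operad $\BVc$ of Batalin--Vilkovisky
algebras is a quasi-isomorphism. We show that this is false as printed, by
exhibiting an extra cohomology class with three white and two black vertices.

We amend the definition in two places and give a short proof of the amended
theorem, in all arities and with the cyclic structure. The proof computes the
non-positive cohomology of the complex of internally connected hypergraphs. It is
given by special derivations of free Lie algebras, and is larger than the Lie
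algebra of infinitesimal ribbon braids.
\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{Graph models of the (framed) little disks}
Tamarkin \cite{T} proved the formality of the little $2$-disks operad using the
Drinfeld--Kohno Lie algebras $\ft_n$, and Kontsevich \cite{Ko2} proved it using an
operad of graphs. \v Severa and Willwacher \cite{SW} connected the two proofs.
They showed that Kontsevich's internally connected graphs form an
$L_\infty$-algebra with cohomology $\ft_n$.

The framed little $2$-disks operad has homology $\mathcal{BV}$ \cite{G}. It is
formal \cite{GS1,S}, and by Campos--Idrissi--Willwacher \cite{CIW} it is formal as
a cyclic operad. A cyclic graph model was proposed by Giansiracusa and Salvatore
\cite{GS2}. Merkulov \cite{M} reports a mistake in that model, found by
Willwacher, and proposes to replace it by an operad $\BVH$ of hypergraphs. His
Main Theorem \cite[\S7.10]{M} says that an explicit morphism
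$$
F:\BVc\lon\BVH
$$
is a quasi-isomorphism. The operad $\BVH$ is the Chevalley--Eilenberg complex of a
truncated $L_\infty$-algebra of trees whose black vertices are at least trivalent.
The truncation keeps all elements of negative degree and all cocycles of degree
zero.

\subsection{An outline of main results}
We do not prove that theorem verbatim, because it is false.
Proposition~\ref{counter} gives a three-term cocycle in $\BVH((3))$ whose class is
not in the image of $F$. It can be checked by hand, independently of
\S\S\ref{sec:reduce}--\ref{sec:proof}. There is also a problem with the
definition, since the differential does not preserve trivalence
(\S\ref{printed}).

We make two changes:
\begin{itemize}
\item[(a)] bivalent black vertices are allowed;
\item[(b)] in degree zero, we keep only the cocycles whose classes lie in the Lie
algebra generated by single edges.
\end{itemize}
The hypergraphs, their compositions, the differential and the map $F$ are otherwise
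those of \cite{M}. Our Main Theorem~\ref{main} says that $F$ is then a
quasi-isomorphism of dg cyclic operads, and that no larger choice in (b) works. No
lemma of \cite{M} is used. We do not discuss the integration map of
\cite[\S6]{M}. Cyclic formality itself is unaffected, being known from \cite{CIW}.

The proof rests on two devices, which replace most of the nested spectral
sequences of \cite[\S\S9--10]{M}. First, the differential on trees is linear in
the white labels, so the sum of all the labels can be taken as a basis vector. The
complex then splits into a direct sum. Second, each relevant summand is a retract
of a complex of trees with one marked hyperedge or leg, and the marked complexes
are easy to compute.

\subsection{Why are trees not enough?}
It was observed in \cite{SW} that discarding Kontsevich's graphs with internal
cycles replaces $\ft_n$ by the larger Lie algebra $\sder_n$ of special derivations
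\cite{D,AT}. Theorem~\ref{trees} shows that the same thing happens for
hypergraphs. The argument of \cite{M} breaks in its \S10.4.2, where an unrooted
tree with a leg $x_i$ is identified with the Lie word read from that leg. This
identification fails when the letter $x_i$ is repeated.

Several of our ingredients are borrowed. Separating the hyperedges into two kinds,
and using Lazard elimination, are ideas of \cite[\S10]{M}. The removal of bivalent
vertices is standard \cite{Ko1,W}. Averaging over markings is the usual Euler
vector field argument, cf.\ \cite{Ko1}. The complex of Step~3 is an instance of the
Getzler--Kapranov cyclic homology of a Lie algebra \cite{GeK}. Reading a Lie word
at a univalent white vertex, as in Step~4, comes from \cite[Appendix~B]{SW} and
\cite[Appendix~H]{W}.

\subsection{Some notation}
The field $\K$ has characteristic zero, and differentials have degree $+1$. We
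write $((n+1))=\{0,1,\dots,n\}$, with $n\ge1$. The free Lie algebra on
$x_1,\dots,x_n$ is $\lie=\bigoplus_{w\ge1}\lie_w$, graded by length. All our
complexes are direct sums over a weight, and completing with respect to it changes
nothing.

\section{\bf A cyclic operad of hypergraphs and its twisting}

This section recalls the construction of \cite[\S4]{M}, in a notation which makes
the signs explicit.

\subsection{Hypergraphs as monomials}
For a finite set $I$ of vertices, let $\cH(I)$ be the free graded commutative
algebra on
\begin{itemize}
\item[--] \emph{edges} $\theta_{pq}=\theta_{qp}$ of degree $-1$, with
$\theta_{pp}=0$;
\item[--] \emph{hyperedges} $\Theta_{pqr}$ of degree $-2$, skew-symmetric in
$p,q,r$.
\end{itemize}
The three ends of a hyperedge are its \emph{flags}. Subscripts are extended
multilinearly. We put $\p_{pq}=\p/\p\theta_{pq}$ and
$\tau_{pq}=\sum_r\Theta_{pqr}$, where $r$ runs over all vertices of the hypergraph
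being formed. Note that $\sum_p\tau_{pq}=0$.

The composition of $f\in\cH(I\sqcup\xi)$ and $g\in\cH(\eta\sqcup J)$ is
$$
f\circ g=\Big[\exp\Big(\sum_{p\in I,\,q\in J}\tau_{pq}\,\p_{\eta q}\p_{p\xi}\Big)(fg)
\Big]_{\xi\,\mapsto\sum_{q\in J}q,\ \ \eta\,\mapsto\sum_{p\in I}p}\ \in\cH(I\sqcup J).
$$
Thus some pairs of edges are glued into hyperedges, and the remaining loose ends
are reattached. The formula is graded symmetric in $f$ and $g$.

To check associativity, regard the dual of $\cH(I)$ as the algebra generated by
$\p_{pq}$ and $\p_{pqr}=\p/\p\Theta_{pqr}$. The transpose of $\circ$ is a morphism
of algebras. It fixes the generators whose indices all lie on one side, and for
$p,p'\in I$, $q\in J$ it sends
$$
\p_{pq}\mapsto\p_{p\xi}+\p_{\eta q},\qquad
\p_{pp'q}\mapsto\p_{pp'\xi}+(\p_{p\xi}-\p_{p'\xi})\p_{\eta q},
$$
and symmetrically with $I,J$ exchanged. Up to the sign of $\p_{pqr}$, these are the
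formulae of \cite[\S4.3]{M}. The new generators
$\Xi_{pqr}=\p_{pqr}+\p_{pq}\p_{qr}+\p_{qr}\p_{rp}+\p_{rp}\p_{pq}$ satisfy
$\Xi_{pp'q}\mapsto\Xi_{pp'\xi}$. Coassociativity is evident on the $\p_{pq}$ and
the $\Xi_{pqr}$, so $\cH$ is a cyclic Hopf operad.

\subsection{The morphism from $\BVc$}\label{BV}
The cyclic operad $\BVc$ is generated by a commutative product and an operator
$\Delta$, subject to $\Delta^2=0$ and the seven-term relation. As a Hopf operad it
is the homology of the framed little disks \cite{G}, so that
$\BVc((n+1))=H_\bu(\mathrm{Conf}_n(\mathbb C)\times(S^1)^n)$. By \cite{A}, the dual
algebra has dimension $2^nn!$ and is generated by its degree one part, which has
dimension $\binom{n+1}2$.

Define $F:\BVc\to\cH$ by sending the product to $1\in\cH((3))$ and $\Delta$ to
$\theta_{01}$. Then $\Delta^2$ goes to $\theta_{01}^2+\tau_{01}=0$. The seven-term
relation equates the sum of $\Delta$ on the four legs of a corolla with the sum of
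$\Delta$ on the internal edges of the three binary trees. Both sides go to
$2\sum_{p<q}\theta_{pq}$. So $F$ is a morphism of cyclic Hopf operads.

\begin{lemma}\label{inj}
The map $F$ is injective, and its image in degree $-1$ is the span of the edges.
\end{lemma}

\begin{proof}
In $\cH((3))$ the image contains $\theta_{01}+\theta_{02}$ and its permutations,
hence all three edges. Composing with products gives every edge in every arity. By
the dimension count above, $F$ is bijective in degree $-1$. Its transpose is then a
morphism of algebras whose image contains the generators, so it is surjective.
\end{proof}

\subsection{Black vertices}
Let $S$ be a set of \emph{white} vertices, and put $\om=\sum_{i\in S}i$. We add
\emph{black} vertices $v$, each contributing an odd factor $\beta_v$ of degree $3$.
Monomials which differ by a renaming of black vertices are identified. Compositions
are taken at white vertices, by the same formula. We set a monomial to zero if it
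contains
\begin{itemize}
\item[--] an edge or a hyperedge all of whose ends are black, or
\item[--] an \emph{internal cycle}, that is, a cycle of flags avoiding the white
vertices.
\end{itemize}
Such monomials span an operadic ideal, which is also preserved by the splitting of
black vertices defined next.

Let $b$ be a new black vertex. For a vertex $a$ of $f$, let $f^a$ be the result of
substituting $a+b$ for $a$ in all edges and hyperedges. Put
$$
\delta_\bu f=\tfrac12\sum_{v\text{ black}}\beta_b\,\tau_{vb}\,f^v .
$$
This operator composes the hyperedge $\Theta\in\cH((3))$ into each black vertex. It
is a derivation of the operad, and $\delta_\bu^2=0$ provided that $\Theta$ satisfies
the Jacobi identity (this is operadic twisting \cite[Appendix~I]{W}). With
$e_0,e_1,e_2,e_3=\Theta_{123},\Theta_{023},\Theta_{013},\Theta_{012}$, the Jacobi
identity reads
$$
(e_2+e_3)(e_0+e_1)+(e_1-e_3)(e_0-e_2)-(e_1+e_2)(e_0+e_3)=0,
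$$
which holds.

\subsection{The differential}
The element $\hat D_{01}=\beta_b(\Theta_{0b1}+\theta_{0b}\theta_{b1})$ has degree
$1$ and is skew-symmetric in $0,1$. Composing it into every white vertex is
therefore a derivation. We let $\delta$ be the sum of this derivation and
$\delta_\bu$.

\begin{lemma}
One has $\delta_\bu\hat D+\hat D\circ\hat D=0$, and hence $\delta^2=0$.
\end{lemma}

\begin{proof}
Put $P=\Theta_{bc0}$, $Q=\Theta_{bc1}$ and
$R_b=\Theta_{0b1}+\theta_{0b}\theta_{1b}$. Exchanging the names $b$ and $c$ changes
the sign of each of $\beta_c\beta_b$, $P$ and $Q$. Therefore
\begin{align*}
\delta_\bu\hat D
&=\tfrac12\beta_c\beta_b(P+Q)(R_b+R_c+\theta_{0c}\theta_{1b}+\theta_{0b}\theta_{1c})
=\beta_c\beta_b(P+Q)(R_b+\theta_{0c}\theta_{1b}),\\
\hat D\circ\hat D
&=\beta_c\beta_b\big((R_c-P)(R_b-Q)-(P+Q)\theta_{0c}\theta_{1b}\big)
=-\beta_c\beta_b(P+Q)(R_b+\theta_{0c}\theta_{1b}).\qedhere
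\end{align*}
\end{proof}

Written out, with $v$ black, $i$ white and $q$ arbitrary, the differential is
\begin{equation}\label{delta}
\delta f=\beta_b\Big(\tfrac12\sum_v\tau_{vb}f^v
+\sum_i(\tau_{ib}+\theta_{ib}\theta_{\om b})f^i
+\sum_{i,q}\theta_{ib}\tau_{bq}(\p_{iq}f)^i\Big).
\end{equation}
Its four kinds of terms are called $\delta_\bu$, $\delta^*$, $\delta^{(2)}$ and
$\delta^{(1)}$ in \cite[\S4.6]{M}.

Suppose that $f$ has no isolated black vertex. The terms of the first two sums in
which $b$ inherits nothing, and the terms of the first sum in which $b$ inherits
everything, add up to $\beta_b(\sum_a\tau_{ab}+\theta_{\om b}^2)f=0$. \emph{We
always omit these terms.} It follows that $\delta1=0$ and
$$
\delta\theta_{ij}=\beta_b\big(\tau_{ib}\theta_{bj}+\theta_{ib}\theta_{\om b}\theta_{bj}
+\theta_{ib}\tau_{bj}+(i\leftrightarrow j)\big)=0 .
$$
So $F$ is a morphism of dg cyclic operads.

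\section{\bf A dg cyclic operad of forests}

\subsection{Trees and forests}
Let $\cF(S)$ be the span of the hypergraphs whose black vertices are all at least
bivalent. Compositions do not lower black valencies, and \eqref{delta} creates no
univalent black vertex. Hence $\cF$ is a dg cyclic operad. Both $\delta$ and the
compositions preserve the \emph{weight}
$$
w=\#\{\text{edges}\}+2\,\#\{\text{hyperedges}\}-2\,\#\{\text{black vertices}\}.
$$

A \emph{tree} is a hypergraph in $\cF(S)$, other than $1$, which is connected after
the white vertices are removed. Let $\sT(S)[1]$ be the span of the trees. The
degree of a tree in $\sT(S)$ is then
\begin{equation}\label{deg}
1+\#\{\text{black vertices}\}-w,
\end{equation}
and $\cF(S)=\odot^\bu(\sT(S)[1])$ is a cofree cocommutative coalgebra.

Each term of \eqref{delta} merges some trees into one and leaves the others alone.
Similarly, each tree in a term of $f\circ g$ is assembled from a set of trees of
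$f$ and $g$, independently of the remaining ones. So $\delta$ is a coderivation and
$\circ$ is a morphism of coalgebras. In other words, $\sT(S)$ is an
$L_\infty$-algebra with operations $\delta_k$ of degree $2-k$, and the compositions
are $L_\infty$-morphisms
\begin{equation}\label{comp}
\sT(I\sqcup\xi)\oplus\sT(\eta\sqcup J)\lon\sT(I\sqcup J)
\end{equation}
whose $k$-th components have degree $1-k$.

\subsection{Main Definition}
Let $\fh(S)=H^0(\sT(S),\delta_1)$. By \eqref{deg}, this Lie algebra has positive
weights, and the edges $\theta_{ij}$ form a basis of its weight one part. Let
$\fg(S)\subset\fh(S)$ be the Lie subalgebra generated by the edges.

For a weight-graded Lie subalgebra $\fc$ with $\fg(S)\subset\fc\subset\fh(S)$, put
$$
\sT_\fc(S)=\sT^{<0}(S)\oplus\{c\in\sT^0(S):\ \delta_1c=0,\ [c]\in\fc\},
\qquad \cB_\fc(S)=\odot^\bu(\sT_\fc(S)[1]).
$$
For degree reasons $\sT_\fc(S)$ is an $L_\infty$-subalgebra, so $\cB_\fc(S)$ is a
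subcomplex of $\cF(S)$. Our model is $\cB_\fg=\{\cB_{\fg(S)}(S)\}$.

On elements of non-positive degree, the higher components of \eqref{comp} take
values in negative degrees. The linear component induces a weight-preserving
morphism of Lie algebras on $H^0$, and so it preserves $\fg$. Hence $\cB_\fg$ is a
dg cyclic Hopf suboperad of $\cF$. It contains the images of the two generators of
$\BVc$, and therefore the image of $F$.

\begin{maintheorem}\label{main}
The morphism of dg cyclic operads $F:\BVc\to\cB_\fg$ is a quasi-isomorphism. If
$\fc\ne\fg(S)$, then $F:\BVc(S)\to\cB_\fc(S)$ is not a quasi-isomorphism.
\end{maintheorem}

The proof is given in \S\S\ref{sec:reduce}--\ref{sec:proof}.

\subsection{Comparison with the original definition}\label{printed}
In \cite{M} the black vertices are at least trivalent, and all cocycles of degree
zero are kept. Lemma 4.8.1 there asserts that $\delta$ preserves trivalence.
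However, for $S=((4))$ the element $\delta\Theta_{012}$ contains
$\beta_b\Theta_{0b3}\Theta_{b12}$ with coefficient $1$.

One may instead use the operator $\bar\delta$, which is $\delta$ followed by
discarding the terms with bivalent black vertices. The computations of
\cite[\S\S9--10]{M} are made with this operator. To cover both readings, we let
$\BVH(S)$ be the symmetric algebra on the at least trivalent part of $\sT^{<0}(S)$
and the $\bar\delta$-closed elements of the at least trivalent part of $\sT^0(S)$,
shifted as above.

\begin{remark}
The operator $\bar\delta$ is not a differential in general, which is why we make
change (a). Take $S=((7))$, $\Gamma=\Theta_{012}\theta_{45}\theta_{46}$ and
$G=\beta_c\beta_b\Theta_{0b3}\Theta_{b12}\Theta_{4cb}\theta_{c5}\theta_{c6}$.
Listing the contractions of the black vertices of $G$ shows that $G$ arises in
$\delta\delta\Gamma$ through exactly two hypergraphs,
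$$
\beta_b\Theta_{0b3}\Theta_{b12}\theta_{45}\theta_{46}\qquad\text{and}\qquad
\beta_c\Theta_{012}\Theta_{4c0}\theta_{c5}\theta_{c6}.
$$
Only the first is discarded, so $\bar\delta^2\Gamma\ne0$. We do not use this remark
below.
\end{remark}

\section{\bf Internally connected hypergraphs and a counterexample}

\subsection{The differential on trees}\label{rules}
Let $S=((n+1))$, and let $f$ be a tree other than a single edge. In \eqref{delta},
the third flag of a new hyperedge must go to a white vertex, since otherwise it
closes a cycle. For the same reason, at most one flag can move from a white vertex
to $b$, and none can move in the third sum. No edge can move from a white vertex to
$b$, because its other end is black. Thus $\delta_1f$ is the sum of all the ways of
applying one of the following rules.
\begin{itemize}
\item[(A)] Split a black vertex $v$: take the terms of
$\frac12\beta_b\Theta_{vb\om}f^v$ in which both $v$ and $b$ inherit something.
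\item[(B)] In a hyperedge with at least two white flags, replace a white label $a$
by $b$, and multiply on the left by
$\beta_b(\Theta_{ab\om}+\theta_{ab}\theta_{\om b})$.
\item[(C)] For an edge from a white vertex $a$ to a black vertex $v$, apply
$\beta_b\theta_{ab}\Theta_{bv\om}\p_{av}$.
\end{itemize}

These rules are linear in the white labels. So they remain valid when such trees
are expanded in the basis $\om,1,\dots,n$ of $\K^S$, \emph{which we use from now
on}. For $a=\om$ the factor in (B) is zero.

\subsection{Plain and exceptional hyperedges}\label{plain}
A hyperedge is \emph{plain} if it has a flag labelled $\om$, and
\emph{exceptional} otherwise. The rules create only plain hyperedges and never
remove an $\om$-flag. Hence $\delta_1$ preserves the number of exceptional
hyperedges.

A tree without exceptional hyperedges is called \emph{plain}. We view it as an
ordinary tree with internal edges $\Theta_{uv\om}$ and legs
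$$
x_i(v)=\theta_{iv},\qquad z(v)=\theta_{\om v},\qquad y_i(v)=\Theta_{iv\om}
\qquad(1\le i\le n).
$$
We count $\Theta_{ij\om}$ as a tree with two legs $y_i,y_j$ and no vertex.

On a plain tree without bivalent vertices, a new bivalent vertex can be inserted
into an internal edge or a leg from either end. The two terms cancel, because
$$
\Theta_{pb\om}\Theta_{bq\om}+\Theta_{qb\om}\Theta_{pb\om}=0,\qquad
\Theta_{vb\om}\theta_{ab}+\theta_{ab}\Theta_{bv\om}=0 .
$$
So these trees span a subcomplex. On it $\delta_1=d'+d''$, where $d'$ splits a
vertex into two at least trivalent vertices, and $d''$ is the odd derivation
\begin{equation}\label{dy}
d''y_i(v)=\beta_b\Theta_{bv\om}\,x_i(b)z(b).
\end{equation}

Now let $n=2$, and put
$$
K=\beta_u\beta_v\Theta_{uv\om}\,x_1(v)x_2(v),\qquad
Z=K\big(y_1(u)x_2(u)-x_1(u)y_2(u)-z(u)x_1(u)x_2(u)\big).
$$
This is a combination of at least trivalent trees of weight $3$. It has degree $0$
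in $\sT$ and degree $-1$ in $\cF$.

\begin{proposition}\label{counter}
One has $\delta Z=0$, so $Z\in\BVH((3))$. There is a linear functional $\phi$ with
$\phi(Z)=1$ which vanishes on the image of $F$, and on $\delta Y$ and $\bar\delta Y$
for every $Y\in\BVH((3))$. Hence the Main Theorem of \cite{M} is false under either
reading of \S\ref{printed}.
\end{proposition}

\begin{proof}
Put $N=\beta_bK\Theta_{bu\om}$. By \S\ref{plain},
\begin{align*}
\delta\big(Ky_1(u)x_2(u)\big)&=N\,x_1(b)z(b)x_2(u),\\
\delta\big(Kx_1(u)y_2(u)\big)&=N\,x_2(b)z(b)x_1(u),\\
\delta\big(Kz(u)x_1(u)x_2(u)\big)&=N\big(x_1(b)z(b)x_2(u)-x_2(b)z(b)x_1(u)
-z(u)x_1(b)x_2(b)\big).
\end{align*}
The last monomial is zero, since it changes sign when $b$ and $v$ are exchanged.
Thus $\delta Z=0$.

Let $\phi$ be the coefficient of the tree $Z_1=Ky_1(u)x_2(u)$, extended by zero to
products of trees. This tree has no non-trivial automorphism, so $\phi(Z)=1$.
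Clearly $\phi F=0$ and $\phi\delta=\phi\bar\delta$. It remains to show that
$\phi(\delta Y)=0$ when $Y$ has weight $3$ and degree $-2$ in $\cF$.

First let $Y$ be any combination of trees in $\cF((3))$. Rules (B) and (C) create a
bivalent vertex or a leg $z$, and $Z_1$ has neither. Rule (A) can produce $Z_1$ only
from $\beta_uy_1(u)x_2(u)x_1(u)x_2(u)$, which is zero. So $\phi(\delta Y)=0$.

Otherwise we may assume that $Y=\theta_{ij}\,c$, where $c$ is a $\bar\delta$-closed
combination of trees of weight $2$ with one black vertex $u$. A vertex cannot carry
four edges, as $\#S=3$. Therefore
$$
c=\beta_u\big(y_1(u)\,e_1(u)+y_2(u)\,e_2(u)+\Theta_{1u2}\,e_3(u)\big),\qquad
e_k\in E:=\Lambda^2\langle x_1,x_2,z\rangle .
$$
Trees with two trivalent vertices, four solid legs and a given label on the
hyperedge span a copy of $\odot^2E$. The components of $\bar\delta c$ with labels
$2$ and $\om$ are
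$$
(x_1z)\odot e_3\qquad\text{and}\qquad(x_1z)\odot e_1+(x_2z)\odot e_2 .
$$
They vanish only if $e_3=0$ and $(e_1,e_2)$ is a multiple of $(x_2z,-x_1z)$. By
rule (B), this says that $c$ is a multiple of $\delta\Theta_{12\om}$.

Now $\delta(\theta_{ij}\Theta_{12\om})=-\theta_{ij}\,\delta\Theta_{12\om}+Y'$, where
$Y'$ is a combination of trees. Applying $\delta$ in $\cF$ gives
$\delta(\theta_{ij}\,\delta\Theta_{12\om})=\delta Y'$, and $\phi(\delta Y')=0$ by
the first case.
\end{proof}

The cocycle is not an artefact of our signs. The differential maps the span of the
three trees in $Z$ into the span of two trees, so it has a kernel.

\section{\bf Reducing the Main Theorem to two claims about trees}\label{sec:reduce}

The Lie algebra $\ft_n$ is generated by $t_{ij}=t_{ji}$, $1\le i\ne j\le n$, with
relations $[t_{ij},t_{kl}]=[t_{ij},t_{ik}+t_{jk}]=0$ for distinct $i,j,k,l$. We use
two classical facts \cite{Koh,T}. The kernel of the map $\ft_n\to\ft_{n-1}$ which
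kills $t_{1n},\dots,t_{n-1,n}$ is the Lie subalgebra generated by these elements.
The homology $H_\bu(\ft_n)$ has total dimension $n!$.

\begin{theorem}\label{trees}
One has $H^{<0}(\sT((n+1)))=0$. In weight $w\ge2$, the space $\fh((n+1))$ is
isomorphic to the space of special derivations
$$
\Big\{(a_1,\dots,a_n)\in\lie_w^{\oplus n}:\ \sum_i[x_i,a_i]=0\Big\}.
$$
The coordinate $a_i$ of a cocycle is obtained by taking its plain trivalent trees
with one leg $y_i$ and all other legs among $x_1,\dots,x_n$, and reading them as
Lie words rooted at $y_i$.
\end{theorem}

\begin{theorem}\label{braids}
There is an isomorphism of Lie algebras $\ft_n\oplus\K^n\to\fg((n+1))$. It sends
$t_{ij}$ to $\theta_{ij}$, and the $i$-th central generator to $\theta_{i\om}$.
\end{theorem}

For example, $\fg((3))$ is abelian and concentrated in weight $1$, while the weight
$3$ part of $\fh((3))$ has dimension at least $2\cdot2-3=1$. So change (a) alone
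does not repair the theorem.

\subsection{Proof of the Main Theorem}
Let $S=((n+1))$. By Theorem~\ref{trees}, the projection $\sT_\fc(S)\to\fc$ is a
strict quasi-isomorphism of $L_\infty$-algebras. The filtration of the
Chevalley--Eilenberg complexes by the number of factors is finite in each weight.
Hence
$$
H^{-k}(\cB_\fc(S))\cong H_k(\fc).
$$

For $\fc=\fg(S)$, Theorem~\ref{braids} shows that the total dimension is $2^nn!$,
which is $\dim\BVc(S)$. The image of $F$ involves no black vertices, whereas every
term of a coboundary has one. By Lemma~\ref{inj}, $F$ is therefore injective on
cohomology, and so it is bijective.

Conversely, suppose that $F$ maps onto $H^{-1}(\cB_\fc(S))=\fc/[\fc,\fc]$. Then the
edges generate the positively graded Lie algebra $\fc$, so $\fc=\fg(S)$.
\hfill$\square$

\section{\bf Proof of Theorems \ref{trees} and \ref{braids}}\label{sec:proof}

By \eqref{deg}, the only trees of weight $w\le1$ and non-positive degree are the
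single edges. So in Theorem~\ref{trees} we need only consider $w\ge2$.

\subsection{\sc Step 1: exceptional hyperedges}
\emph{Trees with $k\ge1$ exceptional hyperedges have no cohomology in degrees
$\le0$.}

Consider trees with one exceptional hyperedge marked. Summing over all markings and
forgetting the marking are both chain maps, and their composite is multiplication
by $k$. So it suffices to prove the claim for the marked complex.

Let $M$ be the span of the objects to which one flag of the marked hyperedge can be
attached. Such an object $m$ has a \emph{root} $r$, and is of one of two kinds.
\begin{itemize}
\item[--] It is a white label $r\in\{1,\dots,n\}$, of degree $0$.
\item[--] It is a tree, graded as in $\cF$, with a free flag at a black vertex $r$.
The free flag counts towards the valency of $r$. These objects span
$M_\bu\subset M$.
\end{itemize}
Rules (A)--(C) define an operator $d$ on $M$. On a white label it is
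$d(i)=\beta_b(\Theta_{ib\om}+\theta_{ib}\theta_{\om b})$, rooted at $b$. To see that
$d^2=0$, adjoin two new white labels $j,l$, and take the complex of trees in which
each occurs once. The map $m\mapsto\Theta_{rjl}\,m$ identifies $(M,d)$ with its
quotient by the subcomplex in which $j$ and $l$ do not lie on a common hyperedge.

The map $m_1\wedge m_2\wedge m_3\mapsto\Theta_{r_1r_2r_3}m_1m_2m_3$ identifies the
marked complex with
\begin{equation}\label{wedge}
\big(\Lambda^3M/\Lambda^3M_\bu\big)[1].
\end{equation}
The quotient expresses the vanishing of hyperedges with three black ends.

Let $\sigma m=\beta_b\Theta_{rb\om}\,m$, rooted at $b$. This maps $M$ isomorphically
onto the span of the objects whose root is bivalent and carries a plain hyperedge.
In $d\sigma m$, splitting $b$ gives $\sigma^2m$, and the other terms give
$-\sigma dm$. Define $h=\sigma^{-1}$ on the image of $\sigma$, and $h=0$ on all
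other monomials. Then
$$
(dh+hd)\sigma m=dm+h(\sigma^2m-\sigma dm)=\sigma m .
$$

Now let $m$ be a monomial which is not in the image of $\sigma$ and is not of the
form $\beta_r\theta_{ar}$. Exactly one term of $dm$ lies in the image of $\sigma$,
namely $\sigma m$. For a white root this is the first term of $d(i)$. For a black
root it is the splitting which separates the free flag from everything else. So
$(dh+hd)m=m$ in this case too.

The excluded elements $\beta_r\theta_{ar}$ have degree $2$, and thus
$H^{\le1}(M)=0$. As $M/M_\bu$ is concentrated in degree $0$, we also get
$H^{\le0}(M_\bu)=0$. By the K\"unneth formula, neither $\Lambda^3M$ nor
$\Lambda^3M_\bu$ has cohomology in degrees $\le2$. Their quotient then has none in
degrees $\le1$, so \eqref{wedge} has none in degrees $\le0$.

\subsection{\sc Step 2: bivalent vertices}
Fix $w\ge2$, and let $\sP$ be the complex of plain trees of weight $w$. \emph{The
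subcomplex $\sP'$ of trees without bivalent vertices is quasi-isomorphic to $\sP$.}

A plain tree with $k$ legs $x_i$ or $z$ and with $l$ legs $y_i$ has weight
$k+2l-2$. Hence the number of legs is bounded, and a tree with only two legs has two
$y$-legs. So every tree in $\sP$ is obtained from a shape without bivalent vertices
by placing strings of bivalent vertices on its internal edges and legs. The shape
$\Theta_{ij\om}$ carries just one string.

Filter by the number of vertices of valency $\ge3$. The associated graded
differential only lengthens strings. A string $s_m$ with $m$ bivalent vertices can
be lengthened at each of them and at its two ends, and these $m+2$ terms alternate
in sign. So $s_m\mapsto0$ for even $m$, and $s_m\mapsto\pm s_{m+1}$ for odd $m$. The
cohomology of the string complex is therefore $\K s_0$. Taking tensor products, and
then coinvariants under the automorphisms of each shape, proves the claim.

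\subsection{\sc Step 3: plain trees}
We use the Koszulness of the Lie operad \cite{GiK} in the following form. The
complex of at least trivalent trees with $k\ge3$ distinctly labelled legs, with the
vertex splitting differential, has cohomology only in its top degree. There it is
the span of the trivalent trees modulo the IHX relation. Once a leg is chosen as
the root, this is the space of multilinear Lie words in the other legs.

Let $\sJ$ be the quotient of $\sP'$ by the trees with a vertex of valency $\ge4$ and
by the IHX relations. Its differential is $d''$. Passing to coinvariants to allow
repeated labels, and filtering by the number of $y$-legs, we see that $\sP'\to\sJ$
is a quasi-isomorphism. A tree in $\sJ$ with $l$ legs of type $y$ has degree $1-l$.

Call the legs $z$ and $y_i$ \emph{special}. By \eqref{dy}, their number $p$ is
preserved by the differential. The summand with $p=0$ lies in degree $1$, so it can
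be ignored.

Let $\sJ'$ be the analogous complex with one special leg marked, and so
distinguished from all the other legs. When $d''$ acts on a marked $y_i$, the mark
passes to the new leg $z$. As in Step~1, summing over markings and then forgetting
the mark is multiplication by $p$. So the summands of $\sJ$ with $p\ge1$ are
retracts of those of $\sJ'$. For $p=1$ the two complexes coincide.

Let $L$ be the free dg Lie algebra on $z,x_i$ (of degree $0$ and weight $1$) and
$y_i$ (of degree $-1$ and weight $2$), with $dy_i=[x_i,z]$. We read each tree of
$\sJ'$ as a Lie word rooted at its marked leg. By \eqref{dy}, this gives an exact
sequence of complexes
\begin{equation}\label{ses}
0\lon L_{w+1}[-1]\lon\sJ'\lon L_w^{\oplus n}\lon0 .
\end{equation}
The mark is on $z$ in the subcomplex, and on one of the $y_i$ in the quotient. The
Lie words on both sides contain $p-1$ special letters.

By Lazard elimination \cite[Ch.~II, \S2.9]{B}, $L$ is the direct sum of $\K z$ and
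the free Lie algebra on the elements $\mathrm{ad}_z^kx_i$ and $\mathrm{ad}_z^ky_i$,
$k\ge0$. These generators span a complex, with
$d\,\mathrm{ad}_z^ky_i=-\mathrm{ad}_z^{k+1}x_i$, whose cohomology has basis
$x_1,\dots,x_n$. The free Lie algebra functor commutes with cohomology in
characteristic zero. Hence $H(L)=\K z\oplus\lie$.

In weights $\ge2$ this cohomology involves no special letter. So by \eqref{ses} the
summands with $p\ge2$ are acyclic. The summand with $p=1$ is the two-term complex
$$
\lie_w^{\oplus n}\lon\lie_{w+1},\qquad(a_i)\longmapsto\pm\sum_i[x_i,a_i],
$$
in degrees $0$ and $1$. Together with Steps 1 and 2, this proves
Theorem~\ref{trees}.\hfill$\square$

\subsection{\sc Step 4: the Lie algebra generated by the edges}
On $H^0$, the images of the two summands in \eqref{comp} commute. For $I=\{i,j\}$,
this says that $\theta_{ij}$ commutes with $\theta_{kl}$ and with
$\theta_{ik}+\theta_{jk}$. For $I=\{i\}$, it says that $\theta_{i\om}$ commutes with
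every edge. So the map of Theorem~\ref{braids} is well defined. It is bijective in
weight $1$, and therefore surjective. It remains to show that it is injective on
$\ft_n$. We use induction on $n$, starting from $\ft_1=0$.

Formula \eqref{delta} never isolates a white vertex which was not isolated before.
Killing all hypergraphs in which $n$ is not isolated is thus a morphism of dg
coalgebras $\cF((n+1))\to\cF((n))$. It induces a morphism of Lie algebras which
kills the $\theta_{jn}$ and fixes the other edges. By induction, our kernel lies in
the subalgebra generated by $t_{1n},\dots,t_{n-1,n}$. So it suffices to prove that
$\theta_{1n},\dots,\theta_{n-1,n}$ generate a free Lie algebra in $\fh((n+1))$.

For indices $1\le j_1,j_2,\ldots\le n-1$, the iterated brackets of these edges are
represented by
$$
c_1=\theta_{j_1n},\qquad c_k=\delta_2(\theta_{j_kn},c_{k-1}).
$$
Let $\lambda$ be the coordinate $a_n$ of Theorem~\ref{trees}, evaluated at $x_n=0$.
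We claim that for $k\ge2$
\begin{equation}\label{lambda}
\lambda(c_k)=\pm[x_{j_k},[\dots,[x_{j_2},x_{j_1}]\dots]],
\end{equation}
with a sign depending only on $k$. Such brackets span the free Lie algebra. So the
claim implies that $\lambda$ recovers, up to sign, any homogeneous Lie polynomial of
weight $\ge2$ from its value on the $\theta_{jn}$. This gives the required freeness.

To prove \eqref{lambda}, expand $c_k$ in the original labels $0,1,\dots,n$. Each
application of \eqref{delta} adds one black vertex, and raises the valency of the
vertex $0$ by at most one. Hence a tree in $c_k$ has $k-1$ black vertices and at
most $k-1$ labels $0$. On the other hand, a tree counted by $\lambda$ has $k-1$
hyperedges, each with a label $\om$. Under the substitution
$0=\om-1-\dots-n$, all the labels $0$ must therefore become $\om$.

It follows that $\lambda(c_k)$ can be read directly from the trivalent trees of
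$c_k$ with the following properties:
\begin{itemize}
\item[--] every hyperedge has a flag at $0$, and no edge ends at $0$;
\item[--] exactly one hyperedge has two white flags, and its second white flag is
the only thing attached to $n$.
\end{itemize}
We call these trees \emph{leading}.

In every term of $\theta_{j_kn}c_{k-1}$ the vertex $n$ is at least bivalent. To
obtain a leading tree, \eqref{delta} must split $n$, move everything from $n$ to
$b$, and create the hyperedge $\Theta_{nb0}$. Since $b$ has to be trivalent, it
receives the edge from $j_k$ and exactly one further attachment.

For $k=2$ the result is $\beta_b\Theta_{nb0}\theta_{j_2b}\theta_{j_1b}$. For $k>2$
the result is leading exactly when the tree of $c_{k-1}$ was leading, and the
operation brackets its Lie word with $x_{j_k}$. This proves \eqref{lambda}, and with
it Theorem~\ref{braids}.\hfill$\square$

\end{document}
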